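\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mt}{\mu^{\boxplus t}}
\DeclareMathOperator{\supp}{supp}

\title[Supports of free convolution powers]
{A short proof of Huang's theorem on the supports of free convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a Borel probability measure on $\R$. Huang found a formula for
the density of the free convolution power $\mt$, $t>1$, and showed that the
number $n(t)$ of components of its support does not increase with $t$. We
give a short proof of these results for arbitrary $\mu$, starting from the
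definition of $\mt$. It uses no prior result on subordination, boundary
regularity or the atoms of $\mt$. We also recover Huang's criterion for the
support to become connected, and determine exactly when $n(t)=1$.
\end{abstract}

\maketitle

\section{Introduction}

The free additive convolution $\mu\boxplus\nu$ is the law of the sum of two
free selfadjoint random variables with laws $\mu$ and $\nu$. In contrast with
classical convolution, every probability measure $\mu$ on $\R$ has a power
$\mt$ of each real order $t\geq1$. For compactly supported $\mu$ this is due
to Bercovici and Voiculescu \cite{BV95} when $t$ is large, and to Nica and
Speicher \cite{NS} for all $t\geq1$. Belinschi and Bercovici
\cite{BB04,BB05} treated arbitrary $\mu$. Their tool is a global inversion
theorem, based in \cite{BB05} on the theory of Denjoy--Wolff points, which
produces a subordination function and extends it continuously to the real
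line.

Huang \cite{H} combined these results with the method that Biane \cite{Bi}
had introduced for convolution with a semicircular law. His main theorem
\cite[Theorem 3.8]{H} gives the support and the density of the absolutely
continuous part of $\mt$, and states that the number of components of this
support is nonincreasing in $t$. The same holds for the number $n(t)$ of
components of $\supp(\mt)$. The proof takes from \cite{BB04,BB05} the
subordination function, its continuous and analytic extensions, the fact that
its range is bounded by a simple curve, and the description of the singular
part of $\mt$. It then identifies the curve as the graph of a continuous
function and extends the inverse of the subordination function to this graph.
Later, Huang and Wang \cite[Proposition 3.1]{HW} obtained the inversion
theorem, which they trace back to \cite[Proposition 5.12]{BV93}, by
real-variable methods. Bounds for the number of components of free
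convolutions are given in \cite{MS,BBH}.

The purpose of this paper is to prove Huang's theorem without that
preparation. There are two simplifications. First, we invert the relevant
function directly on a \emph{closed} set, where its defining integral still
converges. One identity shows that it is continuous, injective and proper
there, and hence a homeomorphism onto the closed half-plane. Nothing has to
be extended to the boundary afterwards. No fixed point theory or angular
derivative is needed, nor any regularity of the boundary curve. Second, in
the resulting coordinate $\supp(\mt)$ is the union of the support of the
absolutely continuous part and the fixed set $\supp(\mu)$. The atoms
therefore need not be followed as $t$ varies. This also removes the term
involving atoms from Huang's bound for the time at which the support becomes
connected, and the remaining bound is exact.

Several ingredients are borrowed. The functions $g$, $f_t$ and $\psi_t$ below
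are Huang's, modelled on those of Biane. The Cauchy--Schwarz estimate for a
difference quotient appears in \cite{Bi} and \cite[Proposition 3.5]{H}; in
the latter it supplements the inversion theorem, whereas here it replaces it.
The use of the convexity of $g$ also comes from these two papers, and the
passage from properness to surjectivity is a standard topological argument.

Section 2 fixes notation and lists the facts that we assume. Section 3
contains the whole proof of the main theorem and of the monotonicity of
$n(t)$. Section 4 treats connectedness and gives two examples.

\section{Preliminary}

Let $\C^+$ be the open upper half-plane and $\overline{\C^+}=\C^+\cup\R$. For
a Borel probability measure $\nu$ on $\R$, put
\[
G_\nu(z)=\int_\R\frac{d\nu(s)}{z-s},\qquad F_\nu(z)=\frac1{G_\nu(z)},
\qquad z\in\C^+.
\]
We use Stieltjes inversion in the following form: if $U\subset\R$ is open and
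$G_\nu$ extends continuously to $\C^+\cup U$, then the restriction of $\nu$
to $U$ is absolutely continuous with density $-\Im G_\nu/\pi$. By dominated
convergence,
\begin{equation}\label{atom}
\nu(\{x\})=\lim_{y\downarrow0}iyG_\nu(x+iy),\qquad x\in\R.
\end{equation}
The functions $F_\mu$ are exactly the analytic self-maps $F$ of $\C^+$ such
that $F(iy)/(iy)\to1$ as $y\to\infty$. Equivalently, they are the functions
with a Nevanlinna representation
\begin{equation}\label{nev}
F_\mu(z)=a+z+\int_\R\frac{1+sz}{s-z}\,d\rho(s),
\end{equation}
where $a\in\R$ and $\rho$ is a finite positive Borel measure. Here $\rho=0$
only when $\mu$ is a point mass.

Each $F_\nu$ has a unique analytic right inverse
$F_\nu^{-1}(\zeta)=\zeta(1+o(1))$, with values in $\C^+$, on a cone
$\{\Im\zeta>\max(M,|\Re\zeta|)\}$ with $M$ large; see \cite[Section 5]{BV93}.
By definition, $\mt$ is the probability measure whose $\mathcal R$-transform
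is $t\mathcal R_\mu$. This means that
\begin{equation}\label{def}
F_{\mt}^{-1}(\zeta)-\zeta=t\bigl(F_\mu^{-1}(\zeta)-\zeta\bigr)
\end{equation}
on such a cone. Nothing else about $\mt$ will be assumed.

Finally, let $N(A)$ be the cardinality of the set of connected components of
$A\subset\R$. Then
\begin{equation}\label{count}
N(B)\leq N(A)\quad\text{if $A\subset B$ and every component of $B$ meets $A$},
\end{equation}
since inclusion maps the components of $A$ onto those of $B$.

\section{Density of $\mt$ and number of components in its support}

From now on $t>1$ and $\mu$ is not a point mass, so that $\rho\neq0$ in
\eqref{nev}. Define $g:\overline{\C^+}\to(0,\infty]$ by
\[
g(z)=\int_\R\frac{1+s^2}{|s-z|^2}\,d\rho(s),
\]
and set
\[
D_t=\Bigl\{z\in\overline{\C^+}:g(z)\leq\frac1{t-1}\Bigr\},\qquad
V_t^+=\Bigl\{x\in\R:g(x)>\frac1{t-1}\Bigr\},\qquad K_t=\overline{V_t^+}.
\]
By Fatou's lemma, $D_t$ is closed and $V_t^+$ is open. For fixed $x\in\R$,
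the function $y\mapsto g(x+iy)$ is finite, continuous and strictly decreasing
on $(0,\infty)$, with limits $g(x)$ at $0$ and $0$ at $\infty$. Hence
\[
f_t(x)=\min\{y\geq0:x+iy\in D_t\}
\]
is well defined, $D_t=\{x+iy:y\geq f_t(x)\}$, and $V_t^+=\{x:f_t(x)>0\}$.

For $z\in D_t$, the function
\[
k_z(s)=\frac{\sqrt{(t-1)(1+s^2)}}{s-z}
\]
belongs to $L^2(\rho)$, with $\|k_z\|^2=(t-1)g(z)\leq1$. The integrand in
\eqref{nev} equals $z+(1+z^2)/(s-z)$, so it is integrable even if $z\in D_t$
is real. Thus \eqref{nev} defines $F_\mu$, and with it
\[
H_t(z)=tz-(t-1)F_\mu(z),
\]
on $\C^+\cup D_t$. Taking imaginary parts and differences in \eqref{nev}, we
get
\begin{align}
\Im H_t(z)&=\bigl(1-(t-1)g(z)\bigr)\Im z,&&z\in\C^+\cup D_t,\label{im}\\
H_t(z)-H_t(w)&=(z-w)\Bigl(1-\int_\R k_zk_w\,d\rho\Bigr),&&z,w\in D_t.
\label{key}
\end{align}
By \eqref{im}, $H_t$ is real on the graph of $f_t$, and the rest of $D_t$ is
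the nonempty open set $\Omega_t=\{z\in\C^+:\Im H_t(z)>0\}$.

\begin{prop}\label{homeo}
The function $H_t$ maps $D_t$ homeomorphically onto $\overline{\C^+}$, and
$H_t'\neq0$ on $D_t\cap\C^+$.
\end{prop}

\begin{proof}
Suppose that $z,w\in D_t$ and $\int k_zk_w\,d\rho=1$. Then
\[
\|k_z-\overline{k_w}\|^2=\|k_z\|^2+\|k_w\|^2-2\leq0.
\]
As $\rho\neq0$, this forces $z=\overline w$, that is, $z=w\in\R$. So $H_t$ is
injective on $D_t$ by \eqref{key}, and $H_t'(z)=1-\int k_z^2\,d\rho\neq0$ for
$z\in D_t\cap\C^+$.

Choose $w_0=iy$ with $y$ so large that $\|k_{w_0}\|\leq1/2$. By \eqref{key}
and the Cauchy--Schwarz inequality, for $z,w\in D_t$ we have
\begin{equation}\label{lip}
|H_t(z)-H_t(w)|\leq2|z-w|,\qquad |H_t(z)-H_t(w_0)|\geq\tfrac12|z-w_0|.
\end{equation}
Thus $H_t$ is a continuous proper injection on the closed set $D_t$, and
therefore a homeomorphism onto a closed subset of $\overline{\C^+}$. The
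nonempty set $H_t(D_t)\cap\C^+=H_t(\Omega_t)$ is closed in $\C^+$, and it is
open because $H_t'\neq0$ on $\Omega_t$. Hence it equals $\C^+$, and
$H_t(D_t)=\overline{\C^+}$.
\end{proof}

Let $\omega_t:\overline{\C^+}\to D_t$ be the inverse map. Near any point $u$
with $\omega_t(u)\in\C^+$ it agrees with an analytic local inverse of $H_t$;
in particular it is analytic on $\C^+$. Since $\omega_t(\R)$ is the graph of
$f_t$, the map $\Re\omega_t:\R\to\R$ is a continuous bijection. Its inverse
\[
\psi_t(x)=H_t(x+if_t(x))
\]
is consequently a homeomorphism of $\R$.

\begin{lem}\label{sub}
We have $F_{\mt}=F_\mu\circ\omega_t$ on $\C^+$. The right side is continuous
on $\overline{\C^+}$ and has finitely many zeros there.
\end{lem}

\begin{proof}
For $\zeta$ in the cone of \eqref{def}, put $z=F_\mu^{-1}(\zeta)$ and
$u=F_{\mt}^{-1}(\zeta)$. Both lie in $\C^+$, and \eqref{def} says that
$u=H_t(z)$. Hence $z\in\Omega_t$, $z=\omega_t(u)$, and
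$F_{\mt}(u)=\zeta=F_\mu(\omega_t(u))$. These points $u$ fill an open set, so
the identity holds on $\C^+$.

By \eqref{lip}, $F_\mu$ is Lipschitz on $D_t$ with constant $L=(t+2)/(t-1)$,
which gives the continuity. A zero $x\in D_t$ of $F_\mu$ is real and
satisfies $|F_\mu(x+iy)|\leq Ly$ for $y>0$, so $\mu(\{x\})\geq1/L$ by
\eqref{atom}. There are at most $L$ such points.
\end{proof}

The next lemma shows that no new component of $K_t$ can appear as $t$ grows.

\begin{lem}\label{meet}
The set $K_t$ contains $\supp(\rho)$, and every component of $K_t$ meets
$\supp(\rho)$.
\end{lem}

\begin{proof}
If a bounded open interval $I$ misses $V_t^+$, then $\int_Ig(x)\,dx<\infty$.
But $\int_I(s-x)^{-2}\,dx=\infty$ for every $s\in I$, so $\rho(I)=0$ by
Tonelli's theorem. This proves the first assertion.

On $\R\setminus\supp(\rho)$ the function $g$ is smooth, with
\[
g'(x)=2\int_\R\frac{1+s^2}{(s-x)^3}\,d\rho(s),\qquad g''(x)>0.
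\]
Let $x\in K_t\setminus\supp(\rho)$, so that $g(x)\geq1/(t-1)$. Assume that
$g'(x)\geq0$, the other case being symmetric. The formula for $g'$ shows that
$\supp(\rho)$ has points to the right of $x$; let $b$ be the nearest one.
Then $g$ is strictly increasing on $[x,b)$, and so $[x,b]\subset K_t$.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 3.8]{H}. The
superscript $\mathrm{ac}$ indicates the absolutely continuous part of a
measure.

\begin{thm}\label{main}
Let $\mu$ be a Borel probability measure on $\R$ other than a point mass, and
let $t>1$.
\begin{enumerate}
\item[(i)] The support of $(\mt)^{\mathrm{ac}}$ is
$\overline{\psi_t(V_t^+)}=\psi_t(K_t)$. The singular part of $\mt$ is carried
by a finite set.
\item[(ii)] The measure $(\mt)^{\mathrm{ac}}$ has a density $p_t$ that
vanishes off $\psi_t(V_t^+)$ and satisfies
\[
p_t(\psi_t(x))=\frac{t(t-1)f_t(x)}{\pi|tx-\psi_t(x)+itf_t(x)|^2},
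\qquad x\in V_t^+.
\]
\item[(iii)] The function $p_t$ is real analytic on $\psi_t(V_t^+)$, and
$p_t(\psi_t(x))\leq(t-1)/(\pi tf_t(x))$ for $x\in V_t^+$.
\item[(iv)] The number of components of $\supp((\mt)^{\mathrm{ac}})$ is
nonincreasing in $t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{sub}, $F_{\mt}$ extends continuously to $\overline{\C^+}$, with
a finite zero set $Z$, and
\begin{equation}\label{bdry}
F_{\mt}(\psi_t(x))=F_\mu(x+if_t(x))=\frac{tx-\psi_t(x)+itf_t(x)}{t-1},
\qquad x\in\R.
\end{equation}
By Stieltjes inversion, the restriction of $\mt$ to $\R\setminus Z$ has the
density $p_t=-\Im(1/F_{\mt})/\pi$. We put $p_t=0$ on $Z$. Now \eqref{bdry}
gives (ii), and (i) follows because $p_t$ is positive exactly on the open set
$\psi_t(V_t^+)$.

If $u\in\psi_t(V_t^+)$, then $\omega_t(u)\in\C^+$. Hence
$1/F_{\mt}=G_\mu\circ\omega_t$ continues analytically to a neighborhood of
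$u$, and $p_t$ is real analytic at $u$. The denominator in (ii) is at least
$\pi t^2f_t(x)^2$, which gives the bound in (iii).

Finally, let $1<r<t$. Then $\supp(\rho)\subset K_r\subset K_t$, and
$N(K_t)\leq N(K_r)$ by Lemma \ref{meet} and \eqref{count}. Since $\psi_r$ and
$\psi_t$ are homeomorphisms, this is (iv).
\end{proof}

The same count applies to $n(t)=N(\supp(\mt))$. Put
\[
S_t=K_t\cup\supp(\mu).
\]
The inclusion $\psi_t(\supp(\mu))\subset\supp(\mt)$ contained in the next
statement was noted in \cite[Section 4]{H}.

\begin{cor}\label{full}
We have $\supp(\mt)=\psi_t(S_t)$, and $n(t)$ is nonincreasing on
$(1,\infty)$.
\end{cor}

\begin{proof}
Suppose that $U\subset\R$ is open and $F_\nu$ extends continuously to
$\C^+\cup U$, with real values on $U$. Then a point $x\in U$ lies in
$\supp(\nu)$ if and only if $F_\nu(x)=0$. Indeed, if $F_\nu(x)\neq0$ then
$\nu$ vanishes near $x$ by Stieltjes inversion, and if $x\notin\supp(\nu)$
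then $G_\nu$ is bounded near $x$.

This applies to $\mu$ on $U=\R\setminus K_t$, which misses $\supp(\rho)$. It
also applies to $\mt$ on $\psi_t(U)$, since $F_{\mt}(\psi_t(x))=F_\mu(x)$ for
$x\in U$ by \eqref{bdry}. So for $x\in U$ we have $\psi_t(x)\in\supp(\mt)$
exactly when $x\in\supp(\mu)$. Together with Theorem \ref{main}(i), this
proves the first assertion.

By Lemma \ref{meet}, every component of $S_t$ meets
$\supp(\rho)\cup\supp(\mu)$. For $1<r<t$ this set lies in $S_r\subset S_t$,
so $n(t)=N(S_t)\leq N(S_r)=n(r)$ by \eqref{count}.
\end{proof}

\begin{rem}
The existence of $\mt$, which the theorem presupposes, also follows from
Proposition \ref{homeo}. Since $\|k_w\|$ in \eqref{key} can be made
arbitrarily small, $H_t(z)/z\to1$ and $F_\mu(z)/z\to1$ as $z\to\infty$ in
$D_t$. Hence $F_\mu\circ\omega_t=F_\nu$ for some probability measure $\nu$.
For large $\zeta$ in the cone, the point
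$H_t(F_\mu^{-1}(\zeta))=tF_\mu^{-1}(\zeta)-(t-1)\zeta=\zeta(1+o(1))$ lies in
$\C^+$, and $F_\nu$ sends it to $\zeta$. Thus $\nu$ satisfies \eqref{def}.
\end{rem}

\section{Connectedness of the support of $\mt$}

Let $J$ be the convex hull of $\supp(\mu)$. Then $J\setminus\supp(\mu)$ is
the union of the bounded components of $\R\setminus\supp(\mu)$. Put
\[
m=\inf\{g(x):x\in J\setminus\supp(\mu)\}\in[0,\infty],
\]
where $\inf\emptyset=\infty$.

\begin{lem}\label{gap}
A point $x\in\R\setminus\supp(\mu)$ belongs to $K_t$ if and only if
$g(x)\geq1/(t-1)$. Moreover, $\supp(\rho)\subset J$.
\end{lem}

\begin{proof}
If $x\notin K_t$, then near $x$ the function $g$ is strictly convex and at
most $1/(t-1)$, so $g(x)<1/(t-1)$. For the converse we compute, as in
\cite[Lemma 4.8]{H},
\[
1+g(x)=\lim_{y\downarrow0}\frac{\Im F_\mu(x+iy)}{y}
=\frac1{G_\mu(x)^2}\int_\R\frac{d\mu(s)}{(x-s)^2},
\qquad x\in\R\setminus\supp(\mu).
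\]
Thus $g:\R\setminus\supp(\mu)\to(0,\infty]$ is continuous, and so
$g\geq1/(t-1)$ on $K_t\setminus\supp(\mu)$.

If $x\notin J$, then $G_\mu(x)\neq0$ and $g(x)<\infty$. Hence $x\notin K_r$
for $r$ close to $1$, and $x\notin\supp(\rho)$ by Lemma \ref{meet}.
\end{proof}

\begin{thm}\label{conn}
For $t>1$, we have $n(t)=1$ if and only if $(t-1)m\geq1$. If $m=0$, then
$n(t)$ is infinite for every $t>1$. In particular, the following are
equivalent:
\begin{enumerate}
\item[(i)] $n(t)=1$ for all large $t$;
\item[(ii)] $n(t)$ is finite for at least one $t>1$;
\item[(iii)] $m>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $S_t$ contains $\supp(\mu)$, and each of its components meets
$\supp(\rho)\cup\supp(\mu)\subset J$. So $S_t$ is connected if and only if it
contains $J$. By Lemma \ref{gap}, this means that $(t-1)m\geq1$.

If $m=0$, choose $x_j\in J\setminus\supp(\mu)$ with $g(x_j)\to0$. The
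inequality $(s-x)^2\leq(1+s^2)(1+x^2)$ gives the bound
$g(x)\geq\rho(\R)/(1+x^2)$ of \cite[Lemma 4.8]{H}, so $|x_j|\to\infty$. For
large $j$ we have $x_j\notin S_t$ by Lemma \ref{gap}, while $S_t$ has points
on both sides of $x_j$. Therefore $\R\setminus S_t$ has infinitely many
bounded components, and $n(t)$ is infinite.
\end{proof}

This contains \cite[Theorem 4.10]{H}, where $n(t)=1$ is obtained for $t$
larger than both $1+1/m$ and $1/(1-\max_x\mu(\{x\}))$.

We end with two examples. In each we prescribe
$d\sigma(s)=(1+s^2)\,d\rho(s)$ and define $\mu$ by \eqref{nev} with $a=0$.
Note that $n(t)\geq N(K_t)$ by Theorem \ref{main}(i), and that a point
$x\notin\supp(\rho)$ with $g(x)<1/(t-1)$ lies outside $K_t$ by continuity.

The first is Huang's \cite[Proposition 4.13]{H}. If
$\sigma=\sum_{j\geq1}2^{-j}\delta_{2^j}$, then
$g(3\cdot2^{j-1})\leq4^{1-j}$. For large $j$, the set $K_t$ thus contains
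$2^j$ and $2^{j+1}$ but not their midpoint. Hence $n(t)$ is infinite for
every $t>1$.

The second concerns countability. By Theorem \ref{main}, $\mt$ is carried by
countably many open intervals and finitely many points. It is stated in
\cite[Corollary 3.9]{H} that its support has countably many components, but
for the closed support this can fail. Let $c_j$ and $\ell_j$ be the midpoints
and lengths of the bounded gaps of the middle-thirds Cantor set $E$, and take
$\sigma=\sum_j\ell_j^3\delta_{c_j}$. Then $E\subset\supp(\rho)\subset K_t$.
The point $x_j=c_j+\ell_j/4$ is not in $\supp(\rho)$, and
$|x_j-c_k|\geq\ell_k/4$ for all $k$. Therefore
$g(x_j)\leq16\sum_k\ell_k=16$, and $x_j\notin K_t$ when $1<t<17/16$. Any two
points of $E$ are separated by some $x_j$, so $n(t)$ is uncountable for these
$t$. Theorem \ref{main}(iv) and Corollary \ref{full} cover this case as well,
since they were proved as inequalities between cardinals.

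\end{document}
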